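# Quantitative theory of the intrinsic dimension of quantum simulator snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intrinsic dimension of many-body snapshots is a common measure of complexity, and a plateau in its time dependence has been linked to universal dynamics in a spinor Bose gas. What sets the height and onset of such a plateau has remained unclear. Here we prove that, for Gaussian data in any number of dimensions, the two-nearest-neighbor estimate is an explicit function of the covariance spectrum and the number $N$ of snapshots. The relative error vanishes as the number of resolved modes grows. For a self-similar field in $D$ dimensions, with growth exponent $\beta$ and spectral tail $k^{-\zeta}$, the estimate decays as $t^{-D\beta/2}$ and then levels off at $2D\ln N/(\zeta-D)$. We prove the same plateau law for a class of non-Gaussian fields with a ring-shaped order parameter. The intrinsic dimension thus measures two scaling exponents, whereas the onset of its plateau does not in general bound the onset of self-similarity.

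## I. Introduction

Quantum simulators record many spatially resolved snapshots of the same state. Unsupervised learning can characterize these data without a prior choice of correlation function. A prominent tool is the intrinsic dimension $I_d$, usually computed with the TWO-NN algorithm [1], which detects equilibrium critical points [2].

Verdel *et al.* [3] applied this tool to a quenched spinor condensate, together with principal component analysis (PCA) and the information imbalance. They found that $I_d$ falls quickly and then stays nearly constant. They proposed the start of this plateau as a theory-agnostic lower bound on the time at which self-similar dynamics can set in. Their analysis is qualitative: it predicts neither the decay law nor the height or onset of the plateau.

Later work extracted dynamical exponents from the PCA entropy [4] and found Family–Vicsek scaling in a different dimension estimator for binary data [5]. For nearest-neighbor estimators, recent consistency results [6] and finite-sample expansions [7] concern a manifold of fixed dimension. Snapshots of a fluctuating field do not lie on such a manifold. Hadfield [8] asked how dimension estimates depend on the spectrum of a Gaussian point cloud, and suggested a participation ratio as a proxy for TWO-NN through a moment-matching heuristic.

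In this work we determine the TWO-NN estimate directly, without a manifold assumption. We obtain three results.

(I) For Gaussian data, $I_d$ follows from the covariance spectrum and $N$, with an error bound independent of the number of features (Theorem 1).

(II) For self-similar Gaussian fields, $I_d/\ln N$ is an explicit function of one scaling variable, which covers the decay, the crossover and the plateau (Theorem 2). In particular, the plateau can start arbitrarily late compared with self-similarity.

(III) The plateau height is unchanged for nonlinear, ring-valued fields that model an easy-plane spinor gas (Theorem 3).

Section II defines the estimator and the spectral quantities, and Sec. III describes the models. The results are stated in Secs. IV and V, and Sec. VI discusses their scope. The appendices contain the proofs.

## II. Methods

We consider $N\ge4$ independent, identically distributed snapshots $X^1,\dots,X^N$ in a real separable Hilbert space, and assume that they are almost surely distinct. This includes pixelated images and continuum fields.

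### A. Intrinsic dimension

Let $r_1^i\le r_2^i$ be the distances from $X^i$ to its two nearest neighbors, and let $\mu^i=r_2^i/r_1^i$. Write $F_{\rm emp}$ for the empirical distribution function of these ratios and $\mu_{(j)}$ for the $j$th smallest. TWO-NN fits a line through the origin after discarding the largest 10% of the ratios [1]:

$$
I_d=\frac{\sum_{j\le n}y_j\ln\mu_{(j)}}{\sum_{j\le n}(\ln\mu_{(j)})^2},\qquad y_j=-\ln\Big(1-\frac jN\Big),\qquad n=\lfloor0.9N\rfloor. \tag{1}
$$

Throughout, $I_d$ denotes this statistic. A straight line in the fit corresponds to a Pareto law for $\mu$.

### B. Spectral sums

Let $\lambda_1\ge\lambda_2\ge\dots$ be the nonzero eigenvalues of the population covariance, with $\sum_k\lambda_k<\infty$. We introduce three increasing functions,

$$
\rho(u)=\frac12\Big[\ln(1+u)-\frac{u}{(1+u)^2}\Big],\qquad \iota(u)=1-\frac1{(1+u)^2},\qquad \nu(u)=\frac{u^2}{(1+u)^2},
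$$

and the sums

$$
R(s)=\sum_k\rho(s\lambda_k),\qquad I(s)=\sum_k\iota(s\lambda_k),\qquad V(s)=\sum_k\nu(s\lambda_k). \tag{2}
$$

The parameter $1/s$ acts as a resolution, and $V(s)$ is a smoothed count of the modes resolved at that level. Since $R$ increases continuously from $0$ to $\infty$, there is a unique $s_N$ with

$$
R(s_N)=\ln N. \tag{3}
$$

The function $R$ is the large-deviation rate for the probability of a ball around a random center. Such rates are known from lossy source coding [9] and Gaussian quantization [10]. They determine the nearest-neighbor distance. TWO-NN instead probes the logarithmic slope of the ball probability (see, e.g., Ref. [7]) and combines $N$ dependent ratios. Our proof controls both of these uniformly in the spectrum.

## III. Quantum field snapshots and model data sets

**Self-similar Gaussian fields.** The first model is a real stationary Gaussian field in a periodic box of side $L$ in $D$ dimensions. Its covariance eigenvalues are the values of the structure factor,

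$$
\lambda_{\mathbf k}=\mathcal N f(\ell|\mathbf k|),\qquad \mathbf k\in(2\pi/L)\mathbb Z^D. \tag{4}
$$

The function $f:[0,\infty)\to(0,\infty)$ is non-increasing, with $f(q)\sim Aq^{-\zeta}$ at large $q$, where $A>0$ and $\zeta>D$. Self-similar dynamics means that $f$ is fixed while $\mathcal N\propto t^\alpha$ and $\ell\propto t^\beta$. Prüfer *et al.* [11] observed this scaling form for the spin angle of a quasi-one-dimensional condensate, with $\beta\approx0.54$ and $\zeta\approx2.6$.

**Ring-valued fields.** In the easy-plane phase, the transverse spin has nearly constant length. The measured densities are then nonlinear functions of an angle. On a periodic interval of length $L$, we model them by

$$
X(y)=\Phi(\theta(y)),\qquad \theta(y)=\theta_0+\tilde\theta(y). \tag{5}
$$

Here $\theta_0$ is uniform on $[0,2\pi)$. The independent field $\tilde\theta$ is centered, stationary and Gaussian. It has zero spatial average and positive mode variances $\lambda_k\sim A|k|^{-\zeta}$ for $k\ne0$.

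The readout $\Phi$ is any injective $C^2$ map from the circle $\mathbb R/2\pi\mathbb Z$ into a Euclidean space, with $\Phi'$ nowhere zero. One example is $(F_x,F_y)=(\cos\theta,\sin\theta)$. Another is the joint set of six densities of Ref. [3], for a homogeneous gas of constant spin length.

In both models, distances are measured in $L^2$.

## IV. Intrinsic dimension from the PCA spectrum

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let the snapshots have any Gaussian law, and put $I=I(s_N)$ and $V=V(s_N)$. If $V\ge2$ and $0<\epsilon\le1$, then*

$$
\mathbb P\Big(\Big|\frac{I_d}{I}-1\Big|>\epsilon\Big)\le\frac C\epsilon\sqrt{\frac{\ln V}{V}},\qquad
\sup_{\mu\ge1}\mathbb E\big|F_{\rm emp}(\mu)-(1-\mu^{-I})\big|\le C\sqrt{\frac{\ln V}V}. \tag{6}
$$

Whenever many modes are resolved, we therefore have

$$
\boxed{\,I_d\simeq\sum_k\Big[1-\frac1{(1+s\lambda_k)^2}\Big],\qquad \ln N=\frac12\sum_k\Big[\ln(1+s\lambda_k)-\frac{s\lambda_k}{(1+s\lambda_k)^2}\Big].} \tag{7}
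$$

Here $\simeq$ means that the ratio tends to one in probability. The spectrum may depend on $N$ in any way, provided that $V\to\infty$. For a fixed spectrum of infinite rank, this condition holds automatically as $N\to\infty$.

Equation (7) also connects two diagnostics that Ref. [3] treated separately. Let $S_2=-\ln[\sum_k\lambda_k^2/(\sum_k\lambda_k)^2]$ be the Rényi-2 version of the PCA entropy.

**Corollary.** *If $N\to\infty$ and $\lambda_1^2\ln N/\sum_k\lambda_k^2\to0$, then*

$$
I_d\simeq\frac4{\sqrt3}\sqrt{\ln N}\;e^{S_2/2}. \tag{8}
$$

In this regime, $I_d$ scales as the square root of the participation ratio $e^{S_2}$. For $p\gg\ln N$ equal eigenvalues, the result is $4\sqrt{p\ln N/3}$, whereas the proxy of Ref. [8] gives $p$.

The second bound in Eq. (6) concerns the usual consistency check. The ratios follow a Pareto law even when the data have infinitely many independent degrees of freedom. A linear TWO-NN plot therefore does not certify a low-dimensional manifold.

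## V. Complexity of self-similar dynamics

For the model (4), define

$$
\mathcal R(b)=\int_{\mathbb R^D}\rho\big(bf(|q|)\big)\,d^Dq,\qquad \mathcal I(b)=\int_{\mathbb R^D}\iota\big(bf(|q|)\big)\,d^Dq.
$$

The scaling function $\Psi$ is defined parametrically by $\Psi(\mathcal R(b))=\mathcal I(b)/\mathcal R(b)$ for $b>0$.

**Theorem 2.** *Fix $D$ and $f$. As $N\to\infty$, uniformly in $\mathcal N>0$ and $0<\ell\le L$,*

$$
I_d\simeq\Psi(\xi)\ln N,\qquad \xi=\Big(\frac{2\pi\ell}L\Big)^D\ln N. \tag{9}
$$

*With integrals taken over $\mathbb R^D$, the scaling function satisfies*

$$
\Psi(\xi)\sim\frac{4\int f}{\sqrt{3\,\xi\int f^2}}\quad(\xi\to0),\qquad \Psi(\xi)\to\frac{2D}{\zeta-D}\quad(\xi\to\infty). \tag{10}
$$

For $D=1$ and $f(q)=1/(1+q^2)$, the whole crossover is elementary:

$$
\xi=\frac{\pi(a-1)^2(3a^2+2a+1)}{4a^3},\qquad \Psi=\frac{2(a+1)(3a^2+1)}{(a-1)(3a^2+2a+1)},\qquad a>1. \tag{11}
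$$

Suppose now that the dynamics is exactly self-similar from a time $t_0$ onward, with $\ell(t)=\ell_0(t/t_0)^\beta$ and $\beta>0$. The crossover $\xi=1$ occurs at

$$
t_*=t_0\Big[\frac{L}{2\pi\ell_0(\ln N)^{1/D}}\Big]^{1/\beta}. \tag{12}
$$

As long as $\ell(t)\le L$, Theorem 2 gives

$$
I_d\propto\sqrt{L^D\ln N}\;t^{-D\beta/2}\quad(t_0\le t\ll t_*),\qquad I_d\simeq\frac{2D\ln N}{\zeta-D}\quad(t\gg t_*). \tag{13}
$$

This is a decay followed by a plateau, the shape reported in Ref. [3]. The decay determines $\beta$. The plateau determines the tail exponent through $\zeta\simeq D(1+2\ln N/I_d)$.

The plateau law does not require Gaussian snapshots.

**Theorem 3.** *For any fixed ring-valued model (5) with $\zeta>2$,*

$$
\frac{I_d}{\ln N}\longrightarrow\frac2{\zeta-1} \tag{14}
$$

*in probability as $N\to\infty$.*

The limit is independent of the readout, the system size and the strength of the phase fluctuations, which need not be small.

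These results revise the interpretation of the plateau in two ways. First, $t_*/t_0$ diverges with $L/\ell_0$. A large system can evolve self-similarly for an arbitrarily long time while $I_d$ is still falling. The plateau preceded the scaling regime in the experiment of Ref. [3], but this ordering is not a theory-agnostic bound.

Second, a plateau does not imply self-similarity. At any finite set of times, assign arbitrary spectra with a common tail exponent in Eq. (5). Theorem 3 gives the same leading value of $I_d$ at all these times.

Two earlier results on time series are related to Eq. (14). Eckmann and Ruelle [12] found a logarithmic sample-size ceiling for correlation-dimension estimates. Osborne and Provenzale [13] found the correlation dimension $2/(\zeta-1)$ for a single trajectory of power-law noise with $1<\zeta<3$. In that setting the data are points along one curve, whereas here each data point is an entire field configuration.

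## VI. Conclusions

We have determined the TWO-NN dimension of Gaussian data whenever many modes are resolved. In that regime, this answers the question of Ref. [8] for TWO-NN. For self-similar fields, it replaces the qualitative plateau criterion of Ref. [3] by a scaling law that fixes the decay, the onset time and the plateau height.

The results are asymptotic, and we have not reanalyzed experimental data. Since $V\le4\ln N$, the error bound decreases slowly, and it does not guarantee accuracy at the value $N=225$ used in Ref. [3]. Theorem 1 allows for pixelation and Gaussian imaging noise through the spectrum, but Theorems 2 and 3 assume an untruncated tail. For ring-valued fields, we have not treated the crossover, the range $\zeta\le2$, or non-injective readouts such as $F_x$ alone. The ranking of observables in Ref. [3] is a separate result, which our analysis leaves unchanged.

## Appendix A: From one snapshot to the linear fit

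Condition on $X^1=x$, and let

$$
m_x(v)=\mathbb P(\|Y-x\|^2\le v),
$$

where $Y$ is an independent snapshot. We can generate the $N-1$ squared distances from $x$ by applying the quantile function of $m_x$ to independent uniform variables. If $U_1\le U_2$ are the two smallest of these, then

$$
m_x(r_j^2-)\le U_j\le m_x(r_j^2),\qquad j=1,2. \tag{A1}
$$

The ratio $U_1/U_2$ is uniform, so $\mathcal E=\ln(U_2/U_1)$ has distribution function $G(a)=1-e^{-a}$. A union bound for $U_1$ and Markov's inequality with $\mathbb EU_2=2/N$ give

$$
\mathbb P\Big(\frac1{MN}<U_1\le U_2<\frac MN\Big)\ge1-\frac3M. \tag{A2}
$$

Let $p_{12}$ be the probability that some snapshot is among the two nearest neighbors of both $X^1$ and $X^2$. Ties are broken by independent random labels.

**Lemma 1.** *For $J>0$, put*

$$
\delta=\sup_{a\ge0}|\mathbb P(J\ln\mu^1\le a)-G(a)|,\qquad \eta=\delta+\sqrt{7/N+2p_{12}}.
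$$

*Then $\hat G(a)=F_{\rm emp}(e^{a/J})$ satisfies $\mathbb E|\hat G(a)-G(a)|\le\eta$ for all $a\ge0$. Moreover, $\mathbb P(|I_d/J-1|>\epsilon)\le C\eta/\epsilon$ for $0<\epsilon\le1$, with $C$ absolute.*

*Proof.* Let $d_j$ count the snapshots that have $X^j$ among their two nearest neighbors. Deleting $X^j$, while keeping the normalization $1/N$, changes $\hat G(a)$ by at most $(1+d_j)/N$. We have $\sum_jd_j=2N$ and $\mathbb E\sum_jd_j(d_j-1)\le2N^2p_{12}$.

The Efron–Stein inequality [14] states that $\operatorname{Var}T\le\sum_j\mathbb E(T-T_j)^2$ whenever $T_j$ does not depend on $X^j$. Hence

$$
\operatorname{Var}\hat G(a)\le N^{-2}\,\mathbb E\sum_j\big[1+3d_j+d_j(d_j-1)\big]\le7/N+2p_{12}.
$$

The bias is at most $\delta$, which proves the first claim.

Put $x_j=J\ln\mu_{(j)}$ and $\mathcal A=\int_0^3|\hat G-G|\,da$, so that $\mathbb E\mathcal A\le3\eta$. Since $G(3)>0.95$, we have $\hat G(3)\ge0.9$ with probability at least $1-20\eta$. On that event, $x_j,y_j\le3$ for all $j\le n$.

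Now compute the area between the two graphs horizontally. The function $G^{-1}$ is 10-Lipschitz on $[0,0.9]$, so

$$
N^{-1}\sum_{j\le n}|x_j-y_j|\le\mathcal A+10/N.
$$

Both $N^{-1}\sum x_jy_j$ and $N^{-1}\sum x_j^2$ are therefore within $6(\mathcal A+10/N)$ of $N^{-1}\sum y_j^2$, which exceeds a positive absolute constant. Their ratio is $I_d/J$. Markov's inequality for $\mathcal A+10/N$ completes the proof. ∎

## Appendix B: Proof of the spectral formula

### 1. Elementary bounds

Differentiation gives

$$
u\rho'(u)=\tfrac12\big[\iota(u)-u\iota'(u)\big]=\frac{3+u}{2(1+u)}\,\nu(u). \tag{B1}
$$

From this identity and the definitions, for $\kappa\ge1$,

$$
\tfrac12V\le sR'\le\tfrac32V,\qquad V\le I,\qquad 1\le\frac{V(\kappa s)}{V(s)}\le\kappa^2,\qquad 1\le\frac{I(\kappa s)}{I(s)}\le\kappa. \tag{B2}
$$

Integrating in $\ln s$ yields $R\ge V/4$ and

$$
|R(e^{\pm h}s)-R(s)|\ge hV(s)/8\qquad(0\le h\le\ln2). \tag{B3}
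$$

Consequently, along any sequence of spectra,

$$
R(s_0)=\ln N+o(V(s_0))\ \Longrightarrow\ s_N\sim s_0,\quad I(s_N)\sim I(s_0),\quad V(s_N)\sim V(s_0). \tag{B4}
$$

### 2. Slope of the ball probability

We may take the mean to be zero. In the eigenbasis of the covariance, write $x_k=\sqrt{\lambda_k}z_k$ and $u_k=s\lambda_k$. Gaussian integration gives

$$
\Lambda_x(s):=-\ln\mathbb E_Ye^{-s\|Y-x\|^2/2}=\frac12\sum_k\Big[\ln(1+u_k)+\frac{z_k^2u_k}{1+u_k}\Big]. \tag{B5}
$$

We also define

$$
\begin{aligned}
I_x(s)&:=2s\Lambda_x'(s)=\sum_k\Big[\frac{u_k}{1+u_k}+\frac{z_k^2u_k}{(1+u_k)^2}\Big],\\
\sigma_x^2(s)&:=1-s^2\Lambda_x''(s)=1+\sum_k\Big[\frac{u_k^2}{2(1+u_k)^2}+\frac{z_k^2u_k^2}{(1+u_k)^3}\Big].
\end{aligned}
$$

For a random center, the $z_k$ are independent standard normal variables. Thus

$$
\mathbb E\Lambda_x=R+I/2,\qquad \mathbb EI_x=I,\qquad \mathbb E\sigma_x^2\le1+3V/2. \tag{B6}
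$$

**Lemma 2.** *The function $\ln m_x$ is concave. For each $s>0$, the function $\ln m_x(v)-sv/2$ has a maximizer $v_s>0$ such that*

$$
sv_s=I_x(s)+O(\sigma_x(s)),\qquad -\ln m_x(v_s)=\Lambda_x(s)-\tfrac12I_x(s)+O(\sigma_x(s)),
$$

*with absolute implied constants.*

*Proof.* Gaussian measures are log-concave [15]: for convex sets $K,K'$ and $0<\tau<1$,

$$
\mathbb P(\tau K+(1-\tau)K')\ge\mathbb P(K)^\tau\,\mathbb P(K')^{1-\tau}.
$$

Applying this to sublevel sets of the convex function $\|\cdot-x\|^2$ proves concavity. The function $m_x$ is also continuous, because $\|Y-x\|^2$ has an independent summand with a density.

Let $W$ have the law of $s\|Y-x\|^2/2$ reweighted by $e^{\Lambda_x(s)-s\|Y-x\|^2/2}$. The sum of $W$ and an independent standard exponential variable has density

$$
g(t)=m_x(2t/s)\,e^{\Lambda_x(s)-t}.
$$

This density is log-concave, with mean $I_x/2+1$ and variance $\sigma_x^2\ge1$.

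Let $\hat t>0$ be a mode of $g$. For any unimodal law, the mode lies within $\sqrt3$ standard deviations of the mean [16], so $\hat t=I_x/2+O(\sigma_x)$. We have $g\le1$, since $g$ is a convolution with the exponential density. Chebyshev's inequality gives $g(\hat t)\ge3/(16\sigma_x)$. Hence $\ln g(\hat t)=O(\sigma_x)$, and $v_s=2\hat t/s$ has the stated properties. ∎

### 3. Law of one ratio

From now on, $s=s_N$, $I=I(s)$, $V=V(s)$ and $w=\sqrt{V\ln V}$. We may assume that $V$ exceeds a large absolute constant, since otherwise Eq. (6) holds by increasing $C$. Put $s_\pm=se^{\pm Kw/V}$, with an absolute constant $K$ chosen below. For large $V$, both points lie in $[s/2,2s]$.

At each of the points $s_-,s,s_+$, each of $\Lambda_x$, $I_x$ and $\sigma_x^2$ differs from its mean by a sum $\sum_ka_k(z_k^2-1)$. The coefficients satisfy $0\le a_k\le1$ and $\sum_ka_k^2\le4V$. The Laurent–Massart inequality [17] states that

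$$
\mathbb P\Big(\Big|\sum_ka_k(z_k^2-1)\Big|>2\|a\|_2\sqrt\tau+2\|a\|_\infty\tau\Big)\le2e^{-\tau}.
$$

Taking $\tau=\ln V$, all nine deviations are at most $6w$ with probability at least $1-18/V$. We call such centers *typical*.

For typical $x$, put $v_\pm=v_{s_\pm}$. Lemma 2 and Eq. (B6) give

$$
s_\pm v_\pm=I(s_\pm)+O(w),\qquad -\ln m_x(v_\pm)=R(s_\pm)+O(w), \tag{B7}
$$

with constants independent of $K$. By Eq. (B3), $|R(s_\pm)-\ln N|\ge Kw/8$. We can therefore fix $K$ so that $m_x(v_+)\le e^{-w}/N$ and $m_x(v_-)\ge e^w/N$. Equations (A1) and (A2) then imply

$$
v_+<r_1^2\le r_2^2<v_- \tag{B8}
$$

with conditional probability at least $1-3e^{-w}$.

On $(v_+,v_-)$, concavity gives $s_-/2\le(\ln m_x)'\le s_+/2$ almost everywhere. Hence

$$
s_-v_+\le\frac{d\ln m_x(r^2)}{d\ln r}\le s_+v_-.
$$

By Eqs. (B2) and (B7), both bounds equal $I[1+O(w/V)]$. Integrating from $r_1$ to $r_2$ yields

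$$
I\ln\mu^1=\mathcal E\,[1+O(w/V)]
$$

outside an event of probability $O(1/V)$. Since $\sup_a|G((1+h)a)-G(a)|=O(|h|)$ for small $h$, the choice $J=I$ in Lemma 1 gives $\delta=O(w/V)$.

### 4. Shared neighbors

Equation (B1) implies $(I(s)/s)'=-2R'(s)/s$. Using Eq. (B2), we obtain

$$
\frac{I(s_-)}{s_-}-\frac{I(s)}s\le\frac2{s_-}\big[R(s)-R(s_-)\big]=\frac{O(w)}s.
$$

By Eq. (B7), every typical center thus has $v_-\le v_0:=(I+C_1w)/s$, for an absolute constant $C_1$.

For two centers $x,x'$, the parallelogram identity and Eq. (B5) give

$$
\mathbb E_Ye^{-\frac s4(\|Y-x\|^2+\|Y-x'\|^2)}=\exp\Big[-\frac{\Lambda_x+\Lambda_{x'}}2-\frac18\sum_k\frac{(z_k-z_k')^2u_k^2}{1+u_k}\Big].
$$

The last sum is at least $\sum_k(z_k-z_k')^2\nu(u_k)$. For independent centers, this quantity has mean $2V$ and variance at most $8V$. It is therefore at least $V$ with probability at least $1-8/V$. When this holds and both centers are typical, Markov's inequality gives

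$$
\mathbb P_Y\big(\|Y-x\|^2\le v_0,\ \|Y-x'\|^2\le v_0\big)\le e^{sv_0/2-\ln N-I/2+6w-V/8}=\frac{e^{-V/8+O(w)}}N.
$$

Sum over the other $N-2$ snapshots, and add the probabilities of the exceptional events, including the failure of Eq. (B8) at either center. This gives $p_{12}=O(1/V)$. Finally, $N\ge e^{V/4}$, so $\eta=O(w/V)$. Lemma 1 proves Theorem 1. ∎

### 5. Proof of the corollary

Take $s_0^2=4\ln N/(3\sum_k\lambda_k^2)$, so that $s_0\lambda_1\to0$. At small $u$, we have $\rho\sim3u^2/4$, $\nu\sim u^2$ and $\iota\sim2u$. Hence

$$
R(s_0)\sim\ln N,\qquad V(s_0)\sim\tfrac43\ln N,\qquad I(s_0)\sim2s_0\sum_k\lambda_k.
$$

Equation (B4) and Theorem 1 give Eq. (8). ∎

## Appendix C: Derivation of the scaling function

Define $\mathcal V(b)$ like $\mathcal R(b)$, with $\nu$ in place of $\rho$. Since $f$ is bounded and integrable, as $b\to0$ we have

$$
\mathcal R\sim\tfrac34b^2\!\int f^2,\qquad \mathcal V\sim b^2\!\int f^2,\qquad \mathcal I\sim2b\!\int f.
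$$

This gives the first limit in Eq. (10).

For $b\to\infty$, put $\chi=D/\zeta<1$ and rescale $q$ by $(Ab)^{1/\zeta}$. The bound $f(q)\le Cq^{-\zeta}$ permits dominated convergence. For each $g\in\{\rho,\iota,\nu\}$,

$$
\int g\big(bf(|q|)\big)\,d^Dq\sim C_0\,c_g\,b^\chi,\qquad c_g=\int_0^\infty g(u)\,u^{-\chi-1}du,
$$

with the same constant $C_0$. Integrating Eq. (B1) by parts against $u^{-\chi-1}$ gives $\chi c_\rho=\tfrac12(1-\chi)c_\iota$. Thus $c_\iota/c_\rho=2D/(\zeta-D)$, which is the second limit. The two asymptotic regimes and continuity also show that $\mathcal I\ge\mathcal V\ge c\mathcal R$ for all $b$, where $c>0$ depends only on $f$ and $D$.

It remains to replace the sums by integrals. Since $I_d$ is scale invariant, set $\mathcal N=1$. Put $h=2\pi\ell/L$, and choose $b$ with $\mathcal R(b)=\xi=h^D\ln N$.

For every $\epsilon>0$, the number of integer points in a centered ball differs from its volume by at most $\epsilon$ times the volume plus a constant $C_\epsilon$. The superlevel sets of $g(bf(h|\cdot|))$ are such balls. Integrating over levels gives

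$$
\Big|\sum_{\mathbf n\in\mathbb Z^D}g\big(bf(h|\mathbf n|)\big)-h^{-D}\!\!\int g(bf)\Big|\le\epsilon\,h^{-D}\!\!\int g(bf)+C_\epsilon\,g\big(bf(0)\big).
$$

For all three choices of $g$, the term $h^{-D}\int g(bf)$ is at least a constant times $\ln N$. Since $h\le2\pi$, we have $b=O((\ln N)^{1/\chi})$, and so $g(bf(0))=O(\ln\ln N)$. Therefore, uniformly in $\ell\le L$,

$$
R(b)\sim\ln N,\qquad I(b)\sim\Psi(\xi)\ln N,\qquad V(b)\ge\tfrac c2\ln N
$$

for large $N$. Equation (B4) and Theorem 1 prove Theorem 2. ∎

To obtain Eq. (11), put $u=b/(1+q^2)$ and $a=\sqrt{1+b}$, and use

$$
\int\ln(1+u)\,dq=2\pi(a-1),\qquad \int\frac{u\,dq}{1+u}=\frac{\pi b}a,\qquad \int\frac{u^2\,dq}{(1+u)^2}=\frac{\pi b^2}{2a^3}.
$$

## Appendix D: Plateau for ring-valued fields

Put $\gamma=1/(\zeta-1)<1$. Let $\theta$ be the phase of the center $x$, let $\theta'$ be an independent phase, and write $\phi=\theta'-\theta$. In this appendix, constants may depend on the model and on $\theta$.

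### 1. Weighted Gaussian balls

Let $\mathsf G$ be the Gaussian law obtained by making $\theta_0$ standard normal, and let $\Sigma$ be its covariance. For a strictly positive trigonometric polynomial $\omega$, the eigenvalues of $\sqrt\omega\,\Sigma\sqrt\omega$ satisfy

$$
\lambda_j^{(\omega)}\sim A(\pi j)^{-\zeta}\Big(\int_0^L\omega^{1/\zeta}dy\Big)^\zeta.
$$

For $\Sigma_0=A(1-\partial_y^2)^{-\zeta/2}$, this is Weyl's law [18] for the inverse operator, which is elliptic with principal symbol $|k|^\zeta/(A\omega)$. The general case follows from the min–max principle, because $\Sigma$ lies between $(1-\epsilon)\Sigma_0$ and $(1+\epsilon)\Sigma_0$ up to a finite-rank change.

Apply Eq. (B5) to the center $\sqrt\omega\,\theta$. As $s\to\infty$, the mean of $\Lambda$ is asymptotic to $C(A,\zeta)\,s^{1/\zeta}\int\omega^{1/\zeta}$.

By the strong law of large numbers, almost surely $|\sum_{j\le i}(z_j^2-1)|\le\epsilon i+C_\epsilon$ for all $i$ and every $\epsilon>0$. The weights $a_j=u_j/(1+u_j)$ are non-increasing in $j$ and at most one. Summation by parts therefore bounds $|\sum_ja_j(z_j^2-1)|$ by $\epsilon\sum_ja_j+C_\epsilon$, for all $s$. Hence $\Lambda$ is almost surely asymptotic to its mean.

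We now use de Bruijn's Tauberian theorem [19]. For $Z\ge0$ and $0<\chi<1$, the relation $-\ln\mathbb Ee^{-sZ}\sim Bs^\chi$ as $s\to\infty$ implies

$$
-\ln\mathbb P(Z\le v)\sim(1-\chi)B^{1/(1-\chi)}(\chi/v)^{\chi/(1-\chi)}\qquad(v\to0).
$$

With $\chi=1/\zeta$, this gives, for $\mathsf G$-almost every $\theta$,

$$
-\ln\mathsf G\Big(\theta':\int\omega\phi^2\le v\Big)\sim\kappa(\omega)\,v^{-\gamma},\qquad \kappa(\omega)=C'(A,\zeta)\Big(\int\omega^{1/\zeta}\Big)^{1+\gamma}. \tag{D1}
$$

Equation (D1) holds simultaneously for all positive trigonometric polynomials with rational coefficients. By monotonicity in $\omega$ and continuity of $\kappa$, it then holds simultaneously for all strictly positive continuous $\omega$. We may therefore take $\omega=|\Phi'(\theta)|^2$, even though this weight depends on $\theta$.

The actual law of $\theta$ is absolutely continuous with respect to $\mathsf G$. Thus Eq. (D1) applies to almost every center.

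### 2. Large phase differences are negligible

Since $\zeta>2$, we have $\mathbb E|\tilde\theta(y)-\tilde\theta(y')|^2\le C|y-y'|^{2H}$ for some $H>1/2$. By Kolmogorov's continuity theorem, the Hölder seminorm $[\theta]_{1/2}$ is almost surely finite. Fernique's theorem [20] then gives $\mathbb P([\theta']_{1/2}>M)\le Ce^{-cM^2}$. Fix a center with finite seminorm for which Eq. (D1) holds.

Let $|\phi|_\circ$ denote the distance from $\phi$ to $2\pi\mathbb Z$. The assumptions on $\Phi$ and compactness of the circle imply

$$
Q(\phi):=\int|\Phi(\theta+\phi)-\Phi(\theta)|^2dy\ \ge\ c\int|\phi|_\circ^2\,dy.
$$

Suppose that $[\phi]_{1/2}\le M$, with $M$ large, and that $|\phi(y)|_\circ>\epsilon$ at some point. Then $|\phi|_\circ\ge\epsilon/2$ on an interval of length $\epsilon^2/(4M^2)$, so $Q\ge c\epsilon^4/(16M^2)$. For small $v$, such an excursion together with $Q\le v$ therefore forces $[\theta']_{1/2}\ge c_\epsilon v^{-1/2}$. It follows that

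$$
\mathbb P\big(Q\le v,\ \sup|\phi|_\circ>\epsilon\big)\le e^{-c_\epsilon'/v}. \tag{D2}
$$

The same argument gives this bound for $\mathsf G(\int\omega\phi^2\le v,\ \|\phi\|_\infty>\epsilon)$. Since $\gamma<1$, both probabilities are negligible on the scale of Eq. (D1).

### 3. Reduction to a convex problem

Let $\mathsf M$ be the product of the measure $d\theta_0'/2\pi$ on $\mathbb R$ and the law of $\tilde\theta'$. For small $\epsilon$, define

$$
m^\epsilon(v)=\mathsf M\big(\|\phi\|_\infty\le\epsilon,\ Q(\phi)\le v\big).
$$

A continuous $\phi$ with $\sup|\phi|_\circ\le\epsilon$ stays near exactly one multiple of $2\pi$. Unfolding $\theta_0'$ thus shows that $m^\epsilon(v)=\mathbb P(Q\le v,\ \sup|\phi|_\circ\le\epsilon)$. By Eq. (D2), $0\le m_x(v)-m^\epsilon(v)\le e^{-c_\epsilon'/v}$.

On the set $\|\phi\|_\infty\le\epsilon$, we have $Q=[1+O(\epsilon)]\int\omega\phi^2$. We also have $|\theta_0'-\theta_0|\le\epsilon$ there, so $\mathsf M$ and $\mathsf G$ agree up to bounded factors. Use Eqs. (D1) and (D2), and let first $v\to0$ and then $\epsilon\to0$. This yields $-\ln m_x(v)\sim\kappa(\omega)v^{-\gamma}$. For every fixed small $\epsilon$, it follows that

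$$
\frac{m_x(v)}{m^\epsilon(v)}\to1,\qquad -\ln m^\epsilon(v)\sim\kappa(\omega)\,v^{-\gamma}\qquad(v\to0). \tag{D3}
$$

The second $\phi$-derivative of the integrand of $Q$ is $2|\Phi'(\theta+\phi)|^2+O(\epsilon)$. Fix $\epsilon$ so small that it is positive. Then $Q$ is convex on the convex set $\|\phi\|_\infty\le\epsilon$. On this set, $\mathsf M$ coincides, up to normalization, with the product of a uniform law on an interval and a Gaussian law, which is log-concave [15]. Hence $\ln m^\epsilon$ is concave, and in particular continuous, on $(0,\infty)$.

By concavity, its one-sided derivatives at $v$ lie between the slopes of the chords over $[(1-h)v,v]$ and $[v,(1+h)v]$. Insert Eq. (D3), and let $v\to0$ and then $h\to0$. We obtain

$$
\frac{d\ln m^\epsilon(r^2)}{d\ln r}=[2\gamma+o(1)]\,\big|\ln m^\epsilon(r^2)\big|\qquad(r\to0). \tag{D4}
$$

### 4. Conclusion of the proof

Every ball around $x$ has positive probability, so $r_2\to0$ as $N\to\infty$. Equations (A1) and (D3) give $m^\epsilon(r_j^2)/U_j\to1$. Equation (A2) gives $|\ln U_j|/\ln N\to1$ in probability.

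Integrating Eq. (D4) from $r_1$ to $r_2$ now shows that $2\gamma\ln N\,\ln\mu^1$ converges in law to a standard exponential variable. This holds for almost every center, and hence unconditionally. Since $G$ is continuous, $\delta\to0$ in Lemma 1 with $J=2\gamma\ln N$.

Finally, a shared neighbor requires $\|X^1-X^2\|\le r_2^1+r_2^2$. The right side tends to zero, while the left side is almost surely positive and does not depend on $N$. Thus $p_{12}\to0$, and Lemma 1 proves Theorem 3. ∎
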